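\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\spt}{spt}

\title[Price equilibria on Laguerre diagrams]{Multiplicity and non-existence of price equilibria on Laguerre diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the standard model of price competition with differentiated products, market shares are masses of Laguerre cells. Caplin and Nalebuff proved in 1991 that a price equilibrium exists when tastes have a log-concave density and each firm sells one product. We answer in the negative two questions left by their theorem: whether the equilibrium is unique, and whether it exists when firms sell several products. For \emph{every} log-concave density in dimension at least two, we construct (i) a market of five firms with two equilibria, (ii) markets with exponentially many equilibria, and (iii) a market without equilibrium in which only one firm sells two products. The results cover the probit model and the logit model with Gaussian random coefficients. The proofs use the derivatives of cell masses known from semi-discrete optimal transport, near the aligned configurations where these derivatives become discontinuous.
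\end{abstract}

\maketitle

\section{Introduction}

Semi-discrete optimal transport and the theory of differentiated products study the same object. Consumers are spread over $\R^d$, products are points, and a price vector divides the consumers into the cells of a Laguerre diagram \cite{AHA,Gal}. Optimal transport looks for the prices that produce given market shares. Under mild assumptions they are unique up to a constant, and a damped Newton method finds them \cite{KMT,MMT}. In this article the prices are chosen by competing firms with given costs. We show that both uniqueness and existence then fail, whichever log-concave distribution the consumers follow.

\subsection{Price competition and Laguerre cells.}
We fix independent random variables $\xi_i$ with a common log-concave density on $\R$.

\begin{definition}[Market]
A \emph{market} consists of a probability measure $\mu$ on $\R^d$ with a log-concave density $\rho$, a noise level $\tau\in[0,1]$, and finitely many products with distinct sites $y_i\in\R^d$ and costs $c_i\in\R$. A product either belongs to a firm, which chooses its price $\psi_i\geq c_i$, or is \emph{fixed}, meaning that $\psi_i=c_i$. A consumer $x$ with law $\mu$, independent of $\xi$, buys the product that minimizes
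$$\|x-y_i\|^2+\psi_i-\tau\xi_i .$$
The \emph{demand} $G_i(\psi)$ is the probability that she buys product $i$.
\end{definition}

For $\tau=0$, the demand is the mass of the $i$th Laguerre cell. The markets in our theorems have at most one fixed product, the \emph{outside good}, which stands for the option of not buying.

\begin{definition}[Equilibrium]
The profit of a firm is the sum of $(\psi_i-c_i)G_i(\psi)$ over its products. A price vector is an \emph{equilibrium} if no firm can increase its profit by changing its own prices. We require moreover that a single-product firm with no demand at the price $c_i$ posts this price.
\end{definition}

The last requirement removes trivial multiplicity and has no effect on existence. Indeed, lowering such a price to $c_i$ changes no demand and makes no deviation more profitable.

\begin{remark}\label{rem:linear}
Set $a_i=2y_i$ and $p_i=\psi_i+\|y_i\|^2$. The consumer then maximizes $u_i(x)+\tau\xi_i$, where $u_i(x)=\langle x,a_i\rangle-p_i$. We use this linear form in Sections~\ref{sec:mult} and~\ref{sec:none}, shifting each cost by the same constant as the corresponding price. Negative costs are harmless, because a common constant can be added to all costs and prices.
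\end{remark}

\subsection{Uniqueness and existence of equilibria.}
When every firm owns one product, an equilibrium exists by the theorem of Caplin and Nalebuff \cite{CN}. These authors also proved uniqueness for one-dimensional characteristics. Our first result shows that no log-concave distribution in higher dimension guarantees uniqueness.

\begin{theorem}\label{th:mult}
Let $\mu$ have a log-concave density on $\R^d$, $d\geq2$.
\begin{enumerate}
\item[(i)] There is a market with five single-product firms and an outside good which has at least two equilibria for every sufficiently small $\tau\geq0$.
\item[(ii)] For each $k\geq1$, there is a market with at most $13k+6$ single-product firms which has at least $2^k$ equilibria for every sufficiently small $\tau\geq 0$. It can be chosen with or without an outside good.
\end{enumerate}
\end{theorem}

Our second result shows that the existence theorem is lost as soon as one firm owns a second product.

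\begin{theorem}\label{th:none}
\leavevmode
\begin{enumerate}
\item[(i)] Let $\mu$ be uniform on a triangle and $\tau=0$. There is a market with a two-product firm, a single-product firm and an outside good which has no equilibrium.
\item[(ii)] Let $\mu$ have a log-concave density on $\R^d$, $d\geq 2$. There is a market with one two-product firm and at most $15$ single-product firms which has no equilibrium for any sufficiently small $\tau\geq0$. It can be chosen with or without an outside good.
\end{enumerate}
\end{theorem}

The starting point is the analysis of $G$ by M\'erigot, Meyron and Thibert \cite[Section~3]{MMT}. They write its derivatives as integrals over the interfaces between cells, prove that these are continuous for generic sites, and observe that they can jump when three sites are aligned. The first-order condition $G_i+(\psi_i-c_i)\partial_iG_i=0$ involves exactly these interface integrals. Near an alignment they vary very fast, so that a product with tiny sales constrains the prices of its large neighbours. We combine three alignments into a feedback loop with gain larger than one. The thresholds on $\tau$ come from compactness arguments and are not explicit.

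\subsubsection{Related work.}
Besides the one-dimensional case, \cite{CN} proves uniqueness for duopoly and for the plain logit model. Other sufficient conditions ask for independent valuations \cite{Quint} or restrict the concentration of the market \cite{AAF}. For multi-product firms, existence is known for logit demand \cite{KS} and for demand systems with an aggregative structure \cite{NS}. In the random-coefficients model it is assumed by Berry, Levinsohn and Pakes \cite{BLP}, who note that the result of \cite{CN} does not readily extend; see also \cite{CG}. The counterexamples that we know for mixed logit demand use finitely many consumer types, see \cite{AAF}, and so lie outside the log-concave theory. To our knowledge, neither question had been decided for log-concave tastes, or even for Gaussian ones.

Two ingredients below are borrowed from economics. Degree theory is a classical tool for counting equilibria \cite{Dierker}. The fact that a seller of two symmetric substitutes may prefer asymmetric prices is known in monopoly pricing, see \cite{Pavlov}.

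\subsubsection{Applications.}
For $\tau=0$ we obtain Hotelling's model with quadratic transport costs, and the pure characteristics model \cite{BP} with a common price coefficient. For $\tau>0$, divide the utilities by $\tau$ and take $\mu$ Gaussian. Gumbel variables $\xi_i$ then give the logit model with normal random coefficients on the characteristics, and Gaussian variables give a probit model with nonsingular covariance. In each of these models, a theorem of uniqueness or of multi-product existence must therefore restrict the products or the parameters. Our examples are specially arranged, and we make no claim on how often these phenomena occur in estimated markets. We do not know whether five firms is the minimum in Theorem~\ref{th:mult}.

\subsubsection{Outline.}
Section~\ref{sec:br} collects continuity properties of best responses. Sections~\ref{sec:mult} and~\ref{sec:none} prove the first parts of Theorems~\ref{th:mult} and~\ref{th:none}. Section~\ref{sec:transfer} transplants these examples into an arbitrary distribution and proves the second parts.

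\section{Best responses}\label{sec:br}

In this section we describe the equilibria of single-product firms as fixed points, and we give a criterion for them to survive a perturbation. All our sites will lie in a coordinate plane. Choices then depend only on the corresponding marginal of $\mu$, which is log-concave by Pr\'ekopa's theorem \cite{Prekopa}. \emph{We therefore assume that $d=2$.}

Ties have probability zero, so $G_i$ is continuous. It is nonincreasing in $\psi_i$, nondecreasing in the other prices, and unchanged by a common shift of all prices. It is log-concave by Pr\'ekopa's theorem, because the set of $(x,\xi,\psi)$ for which $i$ is chosen is convex. Finally, log-concave laws have exponential tails, whence
\begin{equation}\label{eq:tail}
G_i(\psi)\leq C e^{-(\psi_i-\psi_j)/C}\qquad\text{for all } j .
\end{equation}
For given $\mu$ and number of products, $C$ is uniform over bounded sites and $\tau\leq1$.

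\begin{definition}[Best response]
Let $D(s)$ be the demand of a single-product firm $i$ at the price $s$, the other prices being given by $\psi$. If $D(c_i)>0$, we let $b_i(\psi)$ be the maximizer of $(s-c_i)D(s)$ over $s\geq c_i$. Otherwise $b_i(\psi)=c_i$.
\end{definition}

The maximizer exists by \eqref{eq:tail}. It is unique, and is identified by the first-order condition, since the logarithm of the profit is strictly concave where it is finite. We also use the reservation price
$$q_i(x)=\min_{j\neq i}\big(\|x-y_j\|^2+\psi_j\big)-\|x-y_i\|^2 .$$
When $\tau=0$, one has $D(c_i)=0$ if and only if $q_i\leq c_i$ on $\spt\mu$.

\begin{lemma}\label{lem:br}
Consider a sequence of markets and of price vectors, and a single-product firm with cost $c$, demand $D_n$, reservation price $q^n$ and best response $b^n$.
\begin{enumerate}
\item[(i)] If positive multiples of the $D_n$ converge pointwise to a demand function $D$ with $D(c)>0$, then $b^n$ converges to the best response for $D$.
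\item[(ii)] If $\tau_n\to0$ and $\sup_{\spt\mu_n}q^n\leq c+o(1)$, then $b^n\to c$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $b$ be the best response for $D$, and $\delta>0$ be small. For large $n$ the profit at $b$ exceeds the profits at $b\pm\delta$. By log-concavity, $|b^n-b|<\delta$.

(ii) This is clear along the indices with $\tau_n=0$. Otherwise, let $\pi_x(s)$ be the probability that consumer $x$ buys at the price $s$. This function is log-concave. For a constant $K$ depending only on the law of $\xi$, one has
$$\pi_x(q^n(x)-K\tau_n)\geq \tfrac34,\qquad \pi_x(q^n(x)+K\tau_n)\leq\tfrac14 .$$
Hence $3^{s/(2K\tau_n)}\pi_x(s)$ is nonincreasing for $s\geq q^n(x)+K\tau_n$. Given $\delta>0$, it follows that $3^{s/(2K\tau_n)}D_n(s)$ is nonincreasing on $[c+\delta,\infty)$ for large $n$. The profit then decreases on this interval as long as it is positive, so that $b^n\leq c+\delta$.
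\end{proof}

Suppose that all firms own one product. Let $S$ be the set of firms and $Q=\prod_{i\in S}[c_i,\infty)$. The equilibria are the fixed points of $b:\R^S\to Q$. This map is continuous. Where $D(c_i)>0$, this is Lemma~\ref{lem:br}(i). Where $D(c_i)=0$, monotonicity and shift invariance give $b_i(\psi')\leq c_i+\|\psi'-\psi\|_\infty$.

\begin{definition}[Essential set]
A bounded open set $U\subset\R^S$ is \emph{essential} if $b$ has no fixed point on $\partial U$ and the Brouwer degree $\deg(\mathrm{id}-b,U,0)$ is nonzero. Such a set contains an equilibrium.
\end{definition}

\begin{lemma}\label{lem:ess}
Let $b^n:\R^S\to Q$ be continuous maps such that $b^n(\psi^n)\to b(\psi)$ whenever $\psi^n\to\psi$ in $Q$. A set which is essential for $b$ is essential for $b^n$ when $n$ is large.
\end{lemma}

\begin{proof}
The fixed points of $(1-t)b+tb^n$, $t\in[0,1]$, lie in $Q$. If some of them lay on $\partial U$ for infinitely many $n$, they would accumulate at a fixed point of $b$ on $\partial U$. We conclude by homotopy invariance of the degree.
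\end{proof}

\section{Multiplicity with five firms}\label{sec:mult}

Theorem~\ref{th:mult}(i) will follow from the next statement, which concerns $\tau=0$.

\begin{proposition}\label{prop:five}
For every log-concave density on $\R^2$, there is a market with five single-product firms and an outside good which has two disjoint essential sets.
\end{proposition}

\subsection{Small triangular cells}
We recall the differentiation formula of \cite[Section~3]{MMT}. Let $\rho$ be continuous, and let the vectors $z_j$ be pairwise non-collinear and positively span the plane. The mass of the polygon $\{x\mid \forall j,\ \langle x,z_j\rangle\leq t_j\}$ is then a $\mathcal C^1$ function of $t$. Its derivative in $t_j$ is the integral of $\rho/\|z_j\|$ over the $j$th side.

We apply this to triangles with fixed normals that lie within distance $O(h)$ of the origin, where $\rho$ is continuous near the origin. It gives
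\begin{equation}\label{eq:small}
\mathrm{mass}=\rho(0)\,\mathrm{area}+o(h^2),\qquad
\partial_{t_j}\mathrm{mass}=\rho(0)\,\partial_{t_j}\mathrm{area}+o(h).
\end{equation}

\begin{lemma}\label{lem:entry}
Let $a_1,a_2,a_3$ span a triangle of area $1/2$. Add a product with site $a=\sum\lambda_ja_j$ and price $p$, where $\lambda_j>0$ and $\sum\lambda_j=1$. Set
$$\eta=\sum\lambda_jp_j-p,\qquad \kappa=(\lambda_1\lambda_2\lambda_3)^{-1}.$$
The region that the new product takes from product $j$ is empty if $\eta<0$. Otherwise it is a triangle of area $\lambda_j\kappa\eta^2/2$, with a vertex at the point where $u_1=u_2=u_3$.
\end{lemma}

\begin{proof}
Take $j=3$ and use the area-preserving coordinates $s_1=u_3-u_1$, $s_2=u_3-u_2$. The new utility is $u_3+\eta-\lambda_1s_1-\lambda_2s_2$. The region is therefore $\{s_1,s_2\geq0,\ \lambda_1s_1+\lambda_2s_2\leq\eta\}$.
\end{proof}

\subsection{Proof of the multiplicity}

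\begin{proof}[Proof of Proposition~\ref{prop:five}]
\textbf{Step 0.} We first choose the origin. Consider the cones
$$C_1=\{x_1\geq|x_2|\},\qquad C_2=\{x_2\geq\max(0,x_1)\},$$
and the log-concave functions $\varphi_i(x)=\mu(x+C_i)$. A ray starting in the interior of $\spt\mu$ meets its boundary at most once. By dominated convergence, the integral of $\rho$ along such a ray depends continuously on its starting point. Hence $\varphi_i$ is positive and $\mathcal C^1$ in the interior of $\spt\mu$, with $\partial_i\varphi_i<0$.

The gradient of a convex function is differentiable almost everywhere \cite[Theorem~13.51]{RW}. Applying this to $-\log\varphi_i$, we place the origin at an interior point of $\spt\mu$ where $\nabla\varphi_1$ and $\nabla\varphi_2$ are differentiable.

\smallskip\noindent\textbf{Step 1.} The outside good has utility $u_0=0$, and the first three firms have utilities
$$u_1=x_1+x_2-p_1,\qquad u_2=2x_2-p_2,\qquad u_3=x_2-p_3 .$$
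When $w:=p_2-2p_3>0$ and no other product is present, their cells are as follows.
\begin{itemize}
\item Cell $3$ is the half-strip $\{p_3\leq x_2\leq p_2-p_3,\ x_1\leq p_1-p_3\}$, of width $w$.
\item Cell $2$ is $(p_1-p_3,\,p_2-p_3)+C_2$.
\item Cell $1$ is $(p_1-p_2/2,\,p_2/2)+C_1$, minus a triangle of area $w^2/4$ at the apex.
\end{itemize}
Cells $0,1,3$ meet at one corner of the half-strip, and cells $1,2,3$ at the other. We add one firm at each corner. For $\beta,\theta\in(0,1)$ to be chosen later, let
\begin{align*}
a_4&=\lambda_0a_0+\lambda_1a_1+\lambda_3a_3,&(\lambda_0,\lambda_1,\lambda_3)&=\big(\theta,\,(1-\theta)\beta^2,\,(1-\theta)(1-\beta^2)\big),\\
a_5&=\lambda'_1a_1+\lambda'_2a_2+\lambda'_3a_3,&(\lambda'_1,\lambda'_2,\lambda'_3)&=\big((1-\theta)\beta,\,(1-\theta)(1-\beta),\,\theta\big).
\end{align*}
Both triangles of sites have area $1/2$. For fixed $\beta$, the constants $\kappa,\kappa'$ given by Lemma~\ref{lem:entry} are of exact order $1/\theta$ as $\theta\to0$.

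For a small $h>0$, we parametrize the prices by $v\in\R^5$ through
$$p=h\big(v-(0,0,1,\lambda_3,\lambda_3')\big).$$
With $m_i=\varphi_i(0)/|\partial_i\varphi_i(0)|$ and two parameters $e_1,e_2$, the costs are
$$c=(-m_1+he_1,\ -m_2+he_2,\ -2h,\ -h\lambda_3,\ -h\lambda_3').$$
Put $X=\lambda_1v_1+\lambda_3v_3$ and $Y=\lambda_1'v_1+\lambda_2'v_2+\lambda_3'v_3$. The number $\eta$ of Lemma~\ref{lem:entry} equals $h(X-v_4)$ for firm $4$ and $h(Y-v_5)$ for firm $5$. At $v=0$ their cells reduce to the corners $h(1,-1)$ and $h(1,1)$, and at each corner the two remaining products are strictly worse. There is thus a bounded neighbourhood $V$ of $0$, depending only on $\beta$ and $\theta$, on which $w\geq h$ and the lemma describes exactly the effect of firms $4$ and $5$.

\smallskip\noindent\textbf{Step 2.} We let $h\to0$ with the other parameters fixed. All limits are uniform for $v\in V$. By \eqref{eq:small}, the profit of firm $4$ is asymptotically proportional to $v_4(X-v_4)_+^2$, and likewise for firm $5$. For $v$ near $0$, their best responses therefore converge to
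\begin{equation}\label{eq:45}
v_4=\tfrac13X_+,\qquad v_5=\tfrac13Y_+ .
\end{equation}
Let $\ell=\int_{-\infty}^0\rho(s,0)\,ds>0$. For firm $3$ we have
$$G_3=h\ell(2+v_2-2v_3)+o(h),\qquad \partial_{p_3}G_3=-2\ell+o(1),\qquad p_3-c_3=h(1+v_3).$$
Its marginal profit, divided by $h\ell$, converges to
\begin{equation}\label{eq:3}
v_2-4v_3 .
\end{equation}
For $i=1,2$, the marginal profit has the sign of $F_i=G_i/(p_i-c_i)+\partial_{p_i}G_i$. Replace first cell $i$ by the full translated cone. By Step~0 and the choice of $m_i$, the quotient $F_i/(\rho(0)h)$ then converges to $r_i-\sum_{j\leq3}J_{ij}v_j$. Here $r_i$ is a non-constant affine function of $e_i$, so that it can be prescribed freely. The matrix $J$ does not depend on $\beta,\theta,e_1,e_2$, and log-concavity gives
$$\rho(0)J_{ii}=\frac{2(\partial_i\varphi_i(0))^2}{\varphi_i(0)}-\partial_i^2\varphi_i(0)>0 .$$
We now remove the small triangles. They change $G_i$ by $O(h^2)$, and their effect on $\partial_{p_i}G_i$ is given by \eqref{eq:small}. The triangle of area $w^2/4$ contributes $o(h)$, since $w$ does not depend on $p_1$. By Lemma~\ref{lem:entry}, the true limits of $F_1/(\rho(0)h)$ and $F_2/(\rho(0)h)$ are
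\begin{align}
&r_1-\sum_{j\leq 3}J_{1j}v_j-\kappa\lambda_1^2(X-v_4)_+-\kappa'(\lambda_1')^2(Y-v_5)_+,\label{eq:1}\\
&r_2-\sum_{j\leq 3}J_{2j}v_j-\kappa'(\lambda_2')^2(Y-v_5)_+ .\label{eq:2}
\end{align}

\smallskip\noindent\textbf{Step 3.} We look for two points at which \eqref{eq:45} holds and \eqref{eq:3}--\eqref{eq:2} vanish. After substituting $v_3=v_2/4$, the matrix $J$ becomes a $2\times2$ matrix $A$ with rows $A_1,A_2$ and $A_{11}=J_{11}>0$. The linear forms $X,Y$ become the rows $(\lambda_1,\lambda_3/4)$ and $(\lambda_1',\lambda_2'+\lambda_3'/4)$. The system reads $\Phi(v_1,v_2)=r$, where
$$\Phi(v_1,v_2)=A\binom{v_1}{v_2}+\frac23\kappa\binom{\lambda_1^2}{0}X_++\frac23\kappa'\binom{(\lambda_1')^2}{(\lambda_2')^2}Y_+ .$$
On the half-plane $\{Y>0\}$, this map is linear on each side of $\{X=0\}$. Its determinants for $X<0$ and for $X>0$ are
\begin{align*}
\delta_-&=\det A+\tfrac23\kappa'\det\big((\lambda_2')^2A_1-(\lambda_1')^2A_2,\ Y\big),\\
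\delta_+&=\delta_-+\tfrac23\kappa\lambda_1^2\det(X,A_2)+\tfrac49\kappa\kappa'\lambda_1^2(\lambda_2')^2\det(X,Y).
\end{align*}
The last determinant in the first line equals $A_{11}>0$ at $\beta=\theta=0$. At $\theta=0$ one also has
$$\det(X,Y)=\tfrac14\beta(1-\beta)(3\beta-1).$$
Choosing first $\beta$ small and then $\theta$ small, we obtain $\delta_->0>\delta_+$ and $\det(X,Y)\neq0$.

Thus $\Phi$ folds along the ray $\{X=0,\,Y>0\}$: it sends both sides of this ray to the same side of its image. Some $r$ consequently has two preimages in $\{Y>0\}$, one with $X<0$ and one with $X>0$. Since $\Phi$ is positively homogeneous, we may scale $r$ so that the corresponding solutions $v^-,v^+\in\R^5$ are as close to $0$ as Step~2 requires. This fixes $e_1$ and $e_2$.

\smallskip\noindent\textbf{Step 4.} Each of \eqref{eq:3}--\eqref{eq:2} is strictly decreasing in the price of the firm concerned. Solving for this price and using \eqref{eq:45} defines a map $b^0$ near $v^\pm$. It is affine there, and $v^\pm$ is an isolated fixed point because $\delta_\pm\neq0$. So $\mathrm{id}-b^0$ has degree $1$ or $-1$ on a small ball around $v^\pm$.

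By log-concavity, a change of sign of the marginal profit locates the global best response. Step~2 therefore shows that $b$, written in the variables $v$, converges to $b^0$ uniformly on these two balls. They are essential when $h$ is small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:mult}(i)]
Take the market of Proposition~\ref{prop:five}, and let $\tau_n\to0$ and $\psi^n\to\psi$. Demands converge pointwise, and reservation prices converge uniformly. For each firm one of the two cases of Lemma~\ref{lem:br} applies, and Lemma~\ref{lem:ess} concludes.
\end{proof}

\begin{remark}
The loop behind $\delta_+<0$ is the following. If firm $2$ raises its price, firm $3$ follows. Firm $4$ then gains ground, and firm $1$ cuts its price to contain it. This cut also pushes back firm $5$, which lets firm $2$ raise its price further. For $\tau=0$, firm $4$ sells in one of the two equilibria and not in the other.
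\end{remark}

\section{Non-existence with two firms}\label{sec:none}

This section proves Theorem~\ref{th:none}(i). By an affine change of variables, we may take $\mu$ uniform on $T=\{x_1,x_2\geq0,\ x_1+x_2\leq1\}$. Firm $\mathsf A$ owns products $1$ and $2$, and firm $\mathsf B$ owns product $3$. The utilities and costs are
\begin{gather*}
u_0=0,\quad u_1=x_1-p_1,\quad u_2=x_2-p_2,\quad u_3=x_1+\frac{x_1+x_2-1}{\nu}-p_3,\\
c_1=-20,\qquad c_2=-20-\gamma\nu,\qquad c_3=-1,\qquad\text{with }\gamma=\tfrac{511}{120}.
\end{gather*}
The constant $1/\nu$ in $u_3$ can be absorbed into $p_3$ and $c_3$.

\begin{proposition}\label{prop:none}
For all sufficiently small $\nu>0$, this market has no equilibrium.
\end{proposition}

Let $\Pi(p_1,p_2)$ be the profit of $\mathsf A$ when product $3$ is absent and both costs equal $-20$. This function is symmetric, but its maximizers are not.

\begin{lemma}\label{lem:mono}
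The maximizers of $\Pi$ on $[-20,1]^2$ are $H=(\frac13,0)$ and $L=(0,\frac13)$.
\end{lemma}

\begin{proof}
By symmetry, assume $\Delta=p_2-p_1\geq0$. The consumers who prefer product $2$ to product $1$ have mass $(1-\Delta)_+^2/2$. If $p_1\leq0$, everybody buys, and
$$\Pi=20+p_1+\tfrac12\Delta(1-\Delta)_+^2\leq20+\tfrac2{27},$$
with equality only at $L$. If $p_1>0$, the consumers in the triangle with vertices $0$, $(p_1,0)$, $(0,p_2)$ do not buy. Their mass is $p_1p_2$, so
$$\Pi\leq20+p_1(1-20p_2)+\tfrac12\Delta(1-\Delta)^2 .$$
This is less than $20+\frac2{27}$ if $p_2>\frac1{20}$. Otherwise it is at most $20+p_2\leq20+\frac1{20}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:none}]
\textbf{Step 1.} We compute the effect of product $3$ to first order in $\nu$. In the coordinates $t=x_1-x_2$ and $\sigma=x_1+x_2$, one has $d\mu=dt\,d\sigma$. Writing $r=-p_3$, cell $3$ is the thin layer
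$$0\leq1-\sigma\leq\nu\big(r+x_1-\max(u_0,u_1,u_2)\big).$$
On the edge $\{\sigma=1\}$, the last bracket equals $r+\min(\frac13,t)$ at the prices $H$, and $r+\min(0,t+\frac13)$ at the prices $L$. Suppose that $\nu\to0$, that $-p_3\to r$ and that $(p_1,p_2)$ tends to $H$ or to $L$. Then $G_3/\nu$ converges to the integral $D_H(r)$ or $D_L(r)$ of the positive part of this bracket over $t\in[-1,1]$. For $0\leq r\leq\frac23$,
$$D_H(r)=\tfrac5{18}+r+\tfrac12r^2,\qquad D_L(r)=\tfrac43r+\tfrac12r^2 .$$
Both functions are log-concave on $\R$, being limits of log-concave functions. The limiting profits $(1-r)D_H(r)$ and $(1-r)D_L(r)$ of $\mathsf B$ are therefore maximal exactly at their critical points
$$r_H=\frac{4/\sqrt3-1}{3}\in\Big(0,\frac12\Big),\qquad r_L=\frac{\sqrt{97}-5}{9}\in\Big(\frac12,\frac23\Big).$$

Firm $\mathsf A$ loses $20$ on each consumer of the layer, and an additional $\frac13$ on those who would have bought its dearer product. These are the consumers with $t>\frac13$ at $H$, and those with $t<-\frac13$ at $L$. The share of product $2$ is $\frac79$ at $H$ and $\frac29$ at $L$. The profit of $\mathsf A$ is thus $\Pi(p_1,p_2)+\nu E_H(r)+o(\nu)$ or $\Pi(p_1,p_2)+\nu E_L(r)+o(\nu)$, where for $0\leq r\leq\frac23$
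$$E_H(r)=\tfrac79\gamma-20D_H(r)-\tfrac29\big(r+\tfrac13\big),\qquad E_L(r)=\tfrac29\gamma-20D_L(r)-\tfrac16r^2 .$$
With our value of $\gamma$,
\begin{equation}\label{eq:switch}
E_H(r)-E_L(r)=\tfrac{58}9\big(r-\tfrac12\big)+\tfrac16\big(r^2-\tfrac14\big),
\end{equation}
which has the sign of $r-\frac12$.

\smallskip\noindent\textbf{Step 2.} Suppose that equilibria exist along a sequence $\nu\to0$. A product with price at least $1$ is dominated by the outside good. Truncating prices at $1$ changes no profit, before or after a deviation, so we may assume that the prices converge.

The profit of $\mathsf A$ is $\Pi+O(\nu)$ uniformly. By Lemma~\ref{lem:mono}, the limit of $(p_1,p_2)$ is $H$ or $L$. The optimality of $p_3$ then forces $r=r_H$ or $r=r_L$ respectively. Now let $\mathsf A$ exchange its two prices, which leaves $\Pi$ exactly unchanged. In the first case it gains $\nu(E_L-E_H)(r_H)+o(\nu)$. In the second case it gains $\nu(E_H-E_L)(r_L)+o(\nu)$. Both gains are positive by \eqref{eq:switch}, a contradiction.
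\end{proof}

\section{Extension to arbitrary distributions}\label{sec:transfer}

We now show that a market on the triangle can be reproduced, in any number of copies, inside any log-concave distribution.

\begin{proposition}\label{prop:transfer}
Let $\M$ be a market with uniform consumers on $T$, an outside good and $\tau=0$. Let $\mu$ have a log-concave density on $\R^2$, and $k\geq1$. There is a market with distribution $\mu$, made of $k$ copies of the firms of $\M$ and of at most $8k+6$ further single-product firms, such that for all sufficiently small $\tau\geq0$:
\begin{enumerate}
\item[(a)] if $\M$ has no equilibrium, the new market has none;
\item[(b)] if $\M$ has only single-product firms and has two disjoint essential sets, the new market has at least $2^k$ equilibria.
\end{enumerate}
It can be chosen with or without an outside good.
\end{proposition}

We first prove this with several fixed products, and then replace them by firms.

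\subsection{Construction with fixed products}\label{sub:fixed}
In this subsection $\tau=0$. We temporarily allow the Lebesgue measure as distribution, the cells of all firms being bounded. We use twice the following observation. Suppose that the demands of the firms, multiplied by positive constants, converge uniformly, and that every product priced above a common bound is dominated by the fixed products. After truncating prices at this bound, a sequence of equilibria accumulates at a price vector from which no firm of the limit market can profitably deviate. Non-existence therefore passes from the limit to the approximating markets.

\smallskip\noindent\textbf{Step 1.} We replace the boundary of $T$ by products. Take the Lebesgue measure on $\R^2$, and add three fixed products with utilities
$$-Kx_1,\qquad -Kx_2,\qquad K(x_1+x_2-1).$$
Inside $T$ they are dominated by the outside good. Outside $T$, their maximum is at least a constant times $K\operatorname{dist}(x,T)$. For large $K$, the inequality $q_i(x)\geq c_i$ can thus hold only within distance $O(1/K)$ of $T$, whatever the prices.

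As $K\to\infty$, the demands converge uniformly to half of those of $\M$. The reservation prices of $\M$ are Lipschitz in $x$, and new products only lower them. So a firm with $q_i\leq c_i$ on $T$ in the limit has $q_i\leq c_i+o(1)$ on the whole plane, and one of the cases of Lemma~\ref{lem:br} applies to every single-product firm. By the observation above and Lemma~\ref{lem:ess}, we can fix $K$ so that non-existence, or the two essential sets, are preserved.

\smallskip\noindent\textbf{Step 2.} We return to the sites $y_i$ and prices $\psi_i$, and take the union of $k$ translates of this market, far from each other. We add a \emph{frame} of three fixed products with price $0$. Their sites are far from all the others and from each other, and span a triangle containing the other sites in its interior.

The cells of the firms of one copy lie in a ball of fixed radius. On this ball, the outside good of that copy dominates the frame and all products of the other copies. The $k$ games are therefore independent. In case (a) there is no equilibrium. In case (b), the product formula for the degree gives $2^k$ disjoint essential sets.

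\smallskip\noindent\textbf{Step 3.} Let $x_0$ be interior to $\spt\mu$, and replace the Lebesgue measure by the density $t^2\rho(x_0+tx)$. Up to a similarity, which multiplies prices by $t^2$, this is the distribution $\mu$. As $t\to0$, the demands of the firms divided by $t^2\rho(x_0)$ converge uniformly to those of Step~2, and the reservation prices do not change. As in Step~1, both conclusions persist for small $t$.

We call $\M_0$ the resulting market, keep the name $\mu$ for its distribution, and denote by $S$ the set of products owned by firms. It has $4k+3$ fixed products. For small $t$ it also satisfies:
\begin{itemize}
\item[(F)] when all products are priced at cost, each site of the frame is interior to its own cell and to $\spt\mu$.
\end{itemize}

\subsection{Replacing fixed products by firms}
Fix a unit vector $e$. We replace each fixed product $(y_f,c_f)$ by two single-product firms, called \emph{twins}, with sites $y_f\pm\eps e$ and cost $c_f$. If an outside good is wanted, one product of the frame is left fixed. Let $\M_{\eps,\tau}$ be this market with noise level $\tau$. Bertrand's undercutting argument shows that the twins imitate the product they replace.

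\begin{lemma}\label{lem:twins}
Let $\eps_n>0$ and $\tau_n\geq0$ tend to zero, and let $R\in\{1,\infty\}$. Let $\psi^n\geq c$ be prices in $\M_{\eps_n,\tau_n}$ such that $\psi^n_j=\min(b^n_j(\psi^n),c_j+R)$ for every twin $j$. Then the lower price of each pair $f$ tends to $c_f$. If $R=1$, both prices do.
\end{lemma}

\begin{proof}
It suffices to argue along a subsequence on which every price converges, possibly to $+\infty$.

\smallskip\noindent\textbf{Step 1.} The lowest price $m_n$ in the market is bounded. Otherwise $R=\infty$. Some twin $j$ has demand at most $\frac12$, and by \eqref{eq:tail} its profit is at most $m_n/2+O(1)$. By \eqref{eq:tail} again, it would obtain a demand of at least $\frac34$ at the price $m_n-K$, for a large constant $K$. This contradicts its optimality. It follows from \eqref{eq:tail} that a product whose price tends to infinity has vanishing demand and profit.

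\smallskip\noindent\textbf{Step 2.} Fix a pair $f$, and let $\bar s$ be the lower of its two limit prices. Let $D(s)$ be the noiseless demand of a single product with site $y_f$ and price $s$, facing the limit sites and prices of the products outside the pair. The function $D$ is continuous.

The total profit of the pair tends to $(\bar s-c_f)D(\bar s)$, read as $0$ if $\bar s=\infty$. Either twin can obtain $(s-c_f)D(s)$ in the limit by posting a price $s\in[c_f,\bar s)$. Applying this to the twin with the smaller profit gives
$$(s-c_f)D(s)\leq\tfrac12(\bar s-c_f)D(\bar s)\qquad\text{for all }s\in[c_f,\bar s).$$
If $c_f<\bar s<\infty$, letting $s\to\bar s$ shows that the right-hand side is zero. In all cases, either $\bar s=c_f$ or $D(c_f)=0$. For a pair of the frame, $D(c_f)>0$ by (F), so $\bar s=c_f$.

\smallskip\noindent\textbf{Step 3.} Consider a pair outside the frame, and suppose that its twin $j$ has a limit price larger than $c_f$. By Step~2, either the other twin has limit price $c_f$, or $D(c_f)=0$. In both cases $q_j^n\leq c_f+o(1)$ uniformly on bounded subsets of $\spt\mu$. Moreover $q^n_j(x)\to-\infty$ as $\|x\|\to\infty$, uniformly for large $n$, because $y_f$ is interior to the triangle of the frame, whose lower prices are bounded. Lemma~\ref{lem:br}(ii) gives $b_j^n(\psi^n)\to c_f$, a contradiction.

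\smallskip\noindent\textbf{Step 4.} Let $R=1$, and suppose that a twin of the frame, say the one at $y_f+\eps_ne$, has a limit price larger than $c_f$. Write $\xi_\pm$ for the noises of the pair. This twin sells only if $4\eps_n\|x-y_f\|+\tau_n|\xi_+-\xi_-|$ exceeds a positive constant. By Chebyshev's inequality its profit is $O((\eps_n+\tau_n)^2)$.

Suppose it posts $c_f+\alpha(\eps_n+\tau_n)$ instead. By (F), it then sells for large $n$ whenever $x$ is close to $y_f$, $4\langle x-y_f,e\rangle>\alpha$, $\xi_+-\xi_->\alpha$ and $\|\xi\|\leq1/\alpha$. For a small fixed $\alpha>0$ this event has positive probability. The new profit is at least a constant times $\eps_n+\tau_n$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:transfer}]
We show that $\M_{\eps,\tau}$ has the required properties whenever $\eps>0$ and $\tau\geq0$ are small. It is enough to treat an arbitrary sequence $(\eps_n,\tau_n)\to0$.

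(a) Suppose that $\psi^n$ are equilibria, and extract a subsequence along which the prices converge in $[c_i,\infty]$. By Lemma~\ref{lem:twins} with $R=\infty$, each pair acts in the limit as the fixed product it replaces. By dominated convergence and \eqref{eq:tail}, the profits of the original firms converge to their profits in $\M_0$, both at $\psi^n$ and after any fixed deviation. In $\M_0$, an infinite price is equivalent to a large finite one. Thus $\M_0$ has an equilibrium, contrary to Section~\ref{sub:fixed}.

(b) Let $b$ be the best response map of $\M_0$, and let $U$ be one of its $2^k$ essential sets. Write prices as $\psi=(\psi_S,\psi_P)$, where $P$ is the set of twins. Put $W=\prod_{j\in P}(c_j-1,c_j+2)$ and $\hat b^n_j=\min(b_j^n,c_j+1)$. On the closure of $U\times W$, consider the maps
$$B^n_t(\psi)=\big((1-t)\,b(\psi_S)+t\,b^n_S(\psi),\ \hat b^n_P(\psi)\big),\qquad t\in[0,1].$$
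Let $\psi^n$ be a fixed point of $B^n_{t_n}$, with $\psi^n_S\to\bar\psi$. By Lemma~\ref{lem:twins} with $R=1$, we have $\psi^n_P\to c_P$. Lemma~\ref{lem:br} then gives $b_S^n(\psi^n)\to b(\bar\psi)$; for a firm without demand at cost, its hypothesis (ii) holds by the argument of Step~3 of Lemma~\ref{lem:twins}. Hence $\bar\psi=b(\bar\psi)$, and $\bar\psi\notin\partial U$.

For large $n$, no $B_t^n$ therefore has a fixed point on $\partial(U\times W)$. Deforming next the second component of $B_0^n$ to the constant $c_P$, we find
$$\deg(\mathrm{id}-B_1^n,\,U\times W,\,0)=\deg(\mathrm{id}-b,\,U,\,0)\neq0 .$$
So $B_1^n$ has a fixed point in $U\times W$. The prices of the twins at this point tend to their costs. The truncation is thus inactive for large $n$, and the point is an equilibrium. The $2^k$ sets $U$ being disjoint, these equilibria are distinct.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{th:mult}(ii) and~\ref{th:none}(ii)]
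For the first statement, apply Proposition~\ref{prop:transfer} to the market given by Proposition~\ref{prop:five} for the uniform measure on $T$. It has at most $5k+8k+6$ firms. For the second, apply it with $k=1$ to the market of Proposition~\ref{prop:none}.
\end{proof}

\end{document}
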